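\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{definition}{\textbf{Definition}}[section]
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{corollary}{\textbf{Corollary}}[section]
\newcommand{\IL}{\mathcal{I}_L}
\newcommand{\IM}{\mathcal{I}_M}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{var}}
\begin{document}
\title{Multistage Source Coding for the Quadratic Gaussian CEO Problem and the Suboptimality of Gaussian Test Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rate region of the quadratic Gaussian CEO problem with $L$ encoders and $M$ stages of refinement. Chen and Berger characterized the points of this region at which every stage is optimal on its own. We extend their characterization to an arbitrary last stage, and we determine the supporting hyperplanes of the region for an explicit cone of weights. For arbitrary rates and distortions, Gaussian successive Wyner-Ziv coding is shown to be within $1.3$ bits per encoder of optimal, whatever $L$ and $M$ are. This gap cannot be reduced to zero: for all $L\geq2$, $M\geq2$ and all positive source and noise variances, there are feasible points that Gaussian test channels do not achieve, even with time sharing.
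\end{abstract}

\section{Introduction}

In the quadratic Gaussian CEO problem \cite{BZV,VB}, $L$ encoders separately compress noisy observations $Y_i=X+N_i$ of a Gaussian source $X$, which a decoder wishes to estimate. Let $s_0=1/\sigma_X^2$, $s_i=1/\sigma^2_{N_i}$, and
\begin{equation}
r_i(p)=\frac12\log\frac{s_i}{s_i-p},\qquad 0\leq p<s_i .
\end{equation}
A Gaussian test channel $W_i=Y_i+T_i$ with $\var(W_i|X)=1/p_i$ adds $p_i$ to the precision (inverse variance) of the estimate, and $I(Y_i;W_i|X)=r_i(p_i)$. Oohama \cite{Oohama} and Prabhakaran, Tse and Ramchandran \cite{PTR} proved that such test channels are optimal. That is, distortion $D\leq\sigma_X^2$ is achievable at rates $R_1,\cdots,R_L$ if and only if
\begin{equation}\label{single}
\sum_{i\in\cA}R_i\geq\frac12\log\frac{1/D}{s_0+\sum_{i\notin\cA}p_i}+\sum_{i\in\cA}r_i(p_i),\quad\forall\mbox{ nonempty set }\cA\subseteq\{1,\cdots,L\},
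\end{equation}
for some $p_1,\cdots,p_L$ with $s_0+\sum_ip_i=1/D$.

Chen and Berger \cite{CB} introduced the $M$-stage version of this problem, a distributed counterpart of successive refinement \cite{EC,Rimoldi}. They gave an inner bound, based on successive Wyner-Ziv coding with Gaussian test channels, and an outer bound. Their main theorem \cite[Theorem 3.2]{CB} shows that the two bounds agree when the distortion at every stage is the smallest that a single-stage code of the same rates could achieve. We are not aware of later results on the rest of the region. Gaussian test channels are optimal in the closely related problem of one encoder with degraded decoder side information \cite{HB,SM,TD,XGLC}, and they attain the minimum sum rate of a multiple description version of the CEO problem for a range of distortions \cite{SWV}. It is thus natural to expect that, with time sharing, they achieve the whole multistage region.

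We show that they do so on a much larger part of the region than the one treated in \cite{CB}, and that they come within a universal constant everywhere. We then show that the expectation is nevertheless false for every source, as soon as there are two encoders and two stages. The counterexample is a perturbation of the Gaussian test channels. Abbe and Zheng \cite{AZ} used perturbations of Gaussian laws, along Hermite polynomials, in channel coding problems. Ours is sinusoidal, and it lets two encoders correlate their quantization noises. It is related in spirit to the use of nearly common components in \cite{WKA}, but it does not need highly correlated observations.

Section II defines the multistage problem and constructs the Gaussian schemes that we use. Section III contains the exact and the approximate characterizations. The suboptimality of Gaussian test channels is proved in Section IV, and Section V concludes the paper.

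Logarithms are natural, $\log^+x=\max(\log x,0)$, and $\mathcal{I}_K=\{1,\cdots,K\}$. Boldfaced letters denote $n$-vectors. For $\cA\subseteq\IL$ we write $\cA^c=\IL\backslash\cA$ and $s(\cA)=\sum_{i\in\cA}s_i$. For an array $(p_{i,j})$ we write $p_j(\cA)=\sum_{i\in\cA}p_{i,j}$. Inequalities between arrays are componentwise, and $\langle\mu,R\rangle=\sum_{i,j}\mu_{i,j}R_{i,j}$. Results of \cite{CB} are numbered as in its arXiv version.

\section{Multistage Successive Wyner-Ziv Coding}

Let $X,N_1,\cdots,N_L$ be independent zero-mean Gaussian random variables with positive variances, and let $(\mathbf{X},\mathbf{Y}_1,\cdots,\mathbf{Y}_L)$ consist of $n$ independent copies of $(X,Y_1,\cdots,Y_L)$. From now on $D=(D_1,\cdots,D_M)$ is a vector with
\begin{equation*}
\sigma_X^2=D_0\geq D_1\geq\cdots\geq D_M>\frac1{s_0+s(\IL)} .
\end{equation*}

\begin{definition}
The rate region $\cR(D)$ is the set of $R=(R_{i,j})\in\mathbb{R}_+^{L\times M}$ with the following property. For every $\epsilon>0$ and all large $n$, there are encoders $f_{i,j}$, with ranges of finite size $\|f_{i,j}\|$, such that
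\begin{equation*}
\sum_{k=1}^j\log\|f_{i,k}\|\leq n(R_{i,j}+\epsilon),\quad i\in\IL,\ j\in\IM,
\end{equation*}
and such that, for each $j$, some function of $(f_{i,k}(\mathbf{Y}_i))_{i\in\IL,k\leq j}$ estimates $\mathbf{X}$ with per-letter mean squared error at most $D_j+\epsilon$.
\end{definition}

The rates are cumulative, and we put $R_{i,0}=0$. When $R_{i,j}$ is nondecreasing in $j$, this is feasibility in the sense of \cite{CB}, because bits meant for a later stage may be sent earlier (cf. \cite{Effros}).

\begin{definition}[Gaussian rate regions]
Let $\cG(D)$ be the set of $R$ for which there exist $0=p_{i,0}\leq p_{i,1}\leq\cdots\leq p_{i,M}<s_i$ and $x_{i,j}\geq0$ such that, for all $i\in\IL$, $j\in\IM$ and $\cA\subseteq\IL$,
\begin{align}
s_0+p_j(\IL)&=\frac1{D_j},\label{G1}\\
x_j(\cA)&\geq\frac12\log\frac{1/D_j}{s_0+p_{j-1}(\cA)+p_j(\cA^c)},\label{G2}\\
R_{i,j}&\geq r_i(p_{i,j})+\sum_{k=1}^jx_{i,k}.\label{G3}
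\end{align}
Let $\overline{\cG}(D)$ be the set of $R$ such that $(R,D)$ dominates a convex combination of pairs $(R',D')$ with $R'\in\cG(D')$.
\end{definition}

The region $\cG(D)$ is the inner bound of \cite[Lemma 3.1]{CB}, written in terms of precisions and cumulative rates. The region $\overline{\cG}(D)$ also permits time sharing between schemes with different distortions. Hence
\begin{equation*}
\cG(D)\subseteq\overline{\cG}(D)\subseteq\cR(D).
\end{equation*}

\begin{lemma}\label{closed}
The region $\cG(D)$ is closed and convex. The set $\{(R,D):R\in\overline{\cG}(D)\}$ is closed.
\end{lemma}
\begin{IEEEproof}
For fixed $D$, the constraints (\ref{G1})--(\ref{G3}) are convex in $(p,x,R)$. If $R$ is bounded, then (\ref{G3}) confines $(p,x)$ to a compact set on which $p_{i,M}<s_i$. This proves the first claim. It also shows that the pairs dominating some $(R',D')$ with $R'\in\cG(D')$ form a closed subset $\mathcal{S}$ of a nonnegative orthant.

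It remains to show that $\mathrm{conv}(\mathcal{S})$ is closed. Let $\sum_k\alpha_{m,k}z_{m,k}\to z$ be a sequence of convex combinations of points of $\mathcal{S}$, with a fixed number of terms by Carath\'eodory's theorem. Along a subsequence, $\alpha_{m,k}\to\alpha_k$ for every $k$, and $z_{m,k}\to z_k\in\mathcal{S}$ whenever $\alpha_k>0$. Then $z\geq\sum_{k:\alpha_k>0}\alpha_kz_k$, so $z\in\mathrm{conv}(\mathcal{S})$.
\end{IEEEproof}

Since $\cG(D)$ is also closed under increasing the rates, the separation theorem gives the following criterion: $R\in\cG(D)$ if for every $\mu\in\mathbb{R}_+^{L\times M}$ there is an $\widetilde R\in\cG(D)$ with $\langle\mu,\widetilde R\rangle\leq\langle\mu,R\rangle$.

Fix such a $\mu$. Let $w_{i,j}=\sum_{k\geq j}\mu_{i,k}$, which is the price of a nat sent by encoder $i$ in stage $j$. For $t\geq0$, let $\kappa_i(t)$ be the largest $j$ with $w_{i,j}>t$, or $0$ if there is none. The set $\{t:\kappa_i(t)=j\}$ has length $\mu_{i,j}$ for $j\geq1$, so
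\begin{equation}\label{layer}
\langle\mu,R\rangle=\int_0^\infty\sum_{i=1}^LR_{i,\kappa_i(t)}\,dt .
\end{equation}
With any $\kappa\in\{0,\cdots,M\}^L$ we associate the sets $\cA_j=\{i:\kappa_i\geq j\}$ and $\cB_j=\cA_j^c$. For $\kappa=\kappa(t)$ we have $\cA_j=\{i:w_{i,j}>t\}$.

The next lemma describes a successive Wyner-Ziv scheme in which each stage draws precision from the cheapest encoders first, up to prescribed caps.

\begin{lemma}\label{greedy}
Let $s_0=Q_0\leq\cdots\leq Q_M$ and $0\leq c_{i,1}\leq\cdots\leq c_{i,M}<s_i$ satisfy $1/D_j\leq Q_j\leq s_0+c_j(\IL)$ for all $j\in\IM$. For every $\mu$ there exist $\widetilde R\in\cG(D)$ and numbers $0\leq\widetilde p_{i,j}\leq c_{i,j}$, with $\widetilde p_{i,0}=0$ and $s_0+\widetilde p_j(\IL)=Q_j$, such that for every $\kappa=\kappa(t)$,
\begin{equation}\label{greedyeq}
\sum_{i=1}^L\widetilde R_{i,\kappa_i}=\sum_{i=1}^Lr_i(\widetilde p_{i,\kappa_i})+\frac12\sum_{j=1}^M\log^+\frac{Q_j}{\widetilde\Pi_j},
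\end{equation}
where $\widetilde\Pi_j=s_0+\widetilde p_{j-1}(\cA_j)+c_j(\cB_j)\geq Q_{j-1}$.
\end{lemma}
\begin{IEEEproof}
We partition $[s_0,Q_M)$ into sets $\mathcal{E}_1,\cdots,\mathcal{E}_L$, proceeding from left to right. Within $[Q_{j-1},Q_j)$, take the encoders in increasing order of $w_{i,j}$. Assign points to $\mathcal{E}_i$ until its total length reaches $c_{i,j}$ or the interval is used up. The interval is eventually used up, because $Q_j\leq s_0+c_j(\IL)$. Let $\widetilde p_i(P)$ be the length of $\mathcal{E}_i\cap[s_0,P)$, and put
\begin{equation*}
\widetilde p_{i,j}=\widetilde p_i(Q_j),\qquad\widetilde R_{i,j}=r_i(\widetilde p_{i,j})+\int_{\mathcal{E}_i\cap[s_0,Q_j)}\frac{d\gamma}{2\gamma}.
\end{equation*}

To see that $\widetilde R\in\cG(D)$, take $p_{i,j}=\widetilde p_i(1/D_j)$, and let $x_{i,j}$ be the integral of $1/(2\gamma)$ over $\mathcal{E}_i\cap[1/D_{j-1},1/D_j)$. Then (\ref{G1}) is clear, and (\ref{G3}) follows from $Q_j\geq1/D_j$. Among the subsets of $[1/D_{j-1},1/D_j)$ of length $p_j(\cA)-p_{j-1}(\cA)$, the rightmost interval minimizes the integral of $1/(2\gamma)$. This gives (\ref{G2}).

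In stage $j$ the encoders in $\cB_j$ are served before those in $\cA_j$. Hence $\cA_j$ receives exactly those points of $[Q_{j-1},Q_j)$ that are at least
\begin{equation*}
Q_{j-1}+c_j(\cB_j)-\widetilde p_{j-1}(\cB_j)=\widetilde\Pi_j .
\end{equation*}
The stage-$j$ integral of encoder $i$ is counted in $\widetilde R_{i,\kappa_i}$ precisely when $i\in\cA_j$, and (\ref{greedyeq}) follows.
\end{IEEEproof}

\section{Exact and Approximate Characterizations}

We need two known facts about the single-stage problem. Let $D^*(R_1,\cdots,R_L)$ be the smallest distortion that a single-stage code achieves at the given rates.

\begin{lemma}[\cite{Oohama,PTR}]\label{oohama}
Let $C_i$ be a finite-valued function of $\mathbf{Y}_i$, and define $p_i$ by $r_i(p_i)=I(\mathbf{Y}_i;C_i|\mathbf{X})/n$. Then
\begin{equation*}
s_0\exp\left(\frac2nI(\mathbf{X};C_1,\cdots,C_L)\right)\leq s_0+\sum_{i=1}^Lp_i .
\end{equation*}
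\end{lemma}

\begin{lemma}[\cite{CB}, Lemma 3.5]\label{tight}
Suppose $p_1,\cdots,p_L$ satisfy (\ref{single}) at the distortion $D^*=D^*(R_1,\cdots,R_L)$, and $s_0+\sum_ip_i\geq1/D^*$. Then $s_0+\sum_ip_i=1/D^*$.
\end{lemma}

The following outer bound is a variant of \cite[Lemma 3.4]{CB}. It keeps the information delivered by each stage as a separate parameter $Q_j$.

\begin{lemma}\label{outer}
If $R\in\cR(D)$, then there exist $0=p_{i,0}\leq\cdots\leq p_{i,M}<s_i$, $s_0=Q_0\leq\cdots\leq Q_M$, and a function $\phi$ on $\{0,\cdots,M\}^L$ such that
\begin{itemize}
\item[(i)] $1/D_j\leq Q_j\leq s_0+p_j(\IL)$;
\item[(ii)] $\sum_iR_{i,\kappa_i}\geq\phi(\kappa)+\sum_ir_i(p_{i,\kappa_i})$;
\item[(iii)] $\phi(\kappa)\geq\frac12\sum_{j=1}^M\log^+(Q_j/\Pi_j)$, where $\Pi_j=s_0+p_{j-1}(\cA_j)+p_j(\cB_j)$ if $\cB_j\neq\emptyset$, and $\Pi_j=Q_{j-1}$ if $\cB_j=\emptyset$;
\item[(iv)] if $\kappa$ equals $j$ on $\cA$ and $0$ on $\cA^c$, then $\phi(\kappa)\geq\frac12\log\frac{Q_j}{s_0+p_j(\cA^c)}$.
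\end{itemize}
\end{lemma}
\begin{IEEEproof}
Take a sequence of codes with $\epsilon\to0$. Let $C_{i,j}=(f_{i,k}(\mathbf{Y}_i))_{k\leq j}$ and $C_\kappa=(C_{i,\kappa_i})_{i\in\IL}$. Along a subsequence on which these bounded quantities converge, define
\begin{equation*}
\phi(\kappa)=\lim\frac1nI(\mathbf{X};C_\kappa),\quad r_i(p_{i,j})=\lim\frac1nI(\mathbf{Y}_i;C_{i,j}|\mathbf{X}),\quad Q_j=s_0e^{2\phi(j,\cdots,j)}.
\end{equation*}
Part (i) follows from the Gaussian rate-distortion bound and Lemma \ref{oohama}. The observations are independent given $\mathbf{X}$, so $H(C_\kappa)=I(\mathbf{X};C_\kappa)+\sum_iI(\mathbf{Y}_i;C_{i,\kappa_i}|\mathbf{X})$. This gives (ii).

For (iii), let $E_j=(C_{i,\min(\kappa_i,j-1)})_{i\in\IL}$, $F_j=(C_{i,j})_{i\in\cA_j}$ and $F'_j=(C_{i,j})_{i\in\cB_j}$. Since $F_j$ and $F'_j$ are independent given $(\mathbf{X},E_j)$,
\begin{equation*}
I(\mathbf{X};C_\kappa)=\sum_{j=1}^MI(\mathbf{X};F_j|E_j)\geq\sum_{j=1}^MI(\mathbf{X};F_j|E_j,F'_j).
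\end{equation*}
The $j$th term on the right is nonnegative and equals $I(\mathbf{X};C_{(j,\cdots,j)})-I(\mathbf{X};E_j,F'_j)$. The pair $(E_j,F'_j)$ consists of $C_{i,j-1}$ for $i\in\cA_j$ and $C_{i,j}$ for $i\in\cB_j$. Hence $\lim I(\mathbf{X};E_j,F'_j)/n\leq\frac12\log(\Pi_j/s_0)$. This holds by Lemma \ref{oohama} if $\cB_j\neq\emptyset$, and by the definition of $Q_{j-1}$ otherwise.

Finally, conditional independence gives
\begin{equation*}
I(\mathbf{X};C_{(j,\cdots,j)})\leq I(\mathbf{X};(C_{i,j})_{i\in\cA})+I(\mathbf{X};(C_{i,j})_{i\in\cA^c}).
\end{equation*}
Applying Lemma \ref{oohama} to the last term proves (iv).
\end{IEEEproof}

\begin{lemma}\label{compare}
Let $R\in\cR(D)$, and let $p$ be as in Lemma \ref{outer}. For every $\mu$ there exist $\widetilde R\in\cG(D)$ and $e_{i,j}\geq0$, with $e_j(\IL)\leq s_0+p_j(\IL)-1/D_j$, such that
\begin{equation}\label{compareeq}
\langle\mu,\widetilde R\rangle\leq\langle\mu,R\rangle+\frac12\sum_{j=1}^{M-1}\sum_{i=1}^Le_{i,j}\left[D_j\left(w_{i,j+1}-\min_lw_{l,j+1}\right)-\frac{\mu_{i,j}}{s_i}\right].
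\end{equation}
\end{lemma}
\begin{IEEEproof}
Apply Lemma \ref{greedy} with the $Q_j$ of Lemma \ref{outer} and with $c_{i,j}=p_{i,j}$. Let $e_{i,j}=p_{i,j}-\widetilde p_{i,j}$. Then $e_{i,0}=0$ and $e_j(\IL)=s_0+p_j(\IL)-Q_j$, which gives the bound on $e_j(\IL)$.

Fix $\kappa=\kappa(t)$. If $\cB_j=\emptyset$, then $\Pi_j=Q_{j-1}=\widetilde\Pi_j$. Otherwise $\Pi_j=\widetilde\Pi_j+e_{j-1}(\cA_j)$, and since $\widetilde\Pi_j\geq Q_{j-1}\geq1/D_{j-1}$,
\begin{equation*}
\log^+\frac{Q_j}{\widetilde\Pi_j}-\log^+\frac{Q_j}{\Pi_j}\leq\log\frac{\Pi_j}{\widetilde\Pi_j}\leq D_{j-1}e_{j-1}(\cA_j).
\end{equation*}
Also $r_i(p_{i,j})-r_i(\widetilde p_{i,j})\geq e_{i,j}/(2s_i)$. By (\ref{greedyeq}) and Lemma \ref{outer}(ii), (iii),
\begin{equation*}
\sum_{i=1}^L\left(\widetilde R_{i,\kappa_i}-R_{i,\kappa_i}\right)\leq\frac12\sum_{j:\cB_j\neq\emptyset}D_{j-1}e_{j-1}(\cA_j)-\sum_{i=1}^L\frac{e_{i,\kappa_i}}{2s_i}.
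\end{equation*}
The conditions $i\in\cA_j$ and $\cB_j\neq\emptyset$ hold together exactly when $\min_lw_{l,j}\leq t<w_{i,j}$. Integrating over $t$ as in (\ref{layer}), and dropping the nonpositive terms that involve $e_{i,M}$, we obtain (\ref{compareeq}).
\end{IEEEproof}

We can now prove the two exact characterizations.

\begin{theorem}\label{thmlast}
Suppose $D_j=D^*(R_{1,j},\cdots,R_{L,j})$ for $j=1,\cdots,M-1$, while $D_M$ and the rates of the last stage are arbitrary. Then $R\in\cR(D)$ if and only if $R\in\cG(D)$.
\end{theorem}
\begin{IEEEproof}
Let $R\in\cR(D)$ and $j<M$. By Lemma \ref{outer}(i), (ii), (iv), the numbers $p_{1,j},\cdots,p_{L,j}$ satisfy the hypotheses of Lemma \ref{tight} for the rates of stage $j$. Hence $s_0+p_j(\IL)=1/D_j$, and so $e_{i,j}=0$ in Lemma \ref{compare}. Thus (\ref{compareeq}) reads $\langle\mu,\widetilde R\rangle\leq\langle\mu,R\rangle$. Since $\mu$ is arbitrary, $R\in\cG(D)$.
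\end{IEEEproof}

Remark: The case $D_M=D^*(R_{1,M},\cdots,R_{L,M})$ is the one solved by \cite[Theorem 3.2]{CB}. When that theorem says that the last refinement cannot be optimal, Theorem \ref{thmlast} determines exactly how much distortion is lost.

\begin{theorem}\label{thmcone}
Let $\mu\in\mathbb{R}_+^{L\times M}$ satisfy
\begin{equation}\label{cone}
\mu_{i,j}\geq s_iD_j\left(w_{i,j+1}-\min_lw_{l,j+1}\right),\quad i\in\IL,\ j=1,\cdots,M-1 .
\end{equation}
Then $\min_{R\in\cR(D)}\langle\mu,R\rangle=\min_{R\in\cG(D)}\langle\mu,R\rangle$.
\end{theorem}
\begin{IEEEproof}
Under (\ref{cone}), every bracket in (\ref{compareeq}) is nonpositive.
\end{IEEEproof}

The minimum over $\cG(D)$ is a finite-dimensional convex program. The right side of (\ref{cone}) vanishes if $\mu_{i,j}$ does not depend on $i$ for $j\geq2$. This gives the following result.

\begin{corollary}
For every $D$, the regions $\cR(D)$ and $\cG(D)$ have the same image under the map $R\mapsto(R_{1,1},\cdots,R_{L,1},\sum_iR_{i,2},\cdots,\sum_iR_{i,M})$.
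\end{corollary}

To treat all weights we need a second lower bound on $\phi$. It is obtained by revealing observations to the decoders, which produces a problem with degraded side information of the kind studied in \cite{HB,TD}.

\begin{lemma}\label{genie}
Let $b_1<\cdots<b_K$ be the distinct positive entries of $\kappa$. Let $b_0=0$ and $\ell_m=s_0+s(\cB_{b_m})$. The function $\phi$ constructed in the proof of Lemma \ref{outer} satisfies
\begin{equation*}
\phi(\kappa)\geq\frac12\sum_{m=1}^K\log^+\frac{1/D_{b_m}}{1/D_{b_{m-1}}+\ell_m}.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
See Appendix.
\end{IEEEproof}

\begin{theorem}\label{thmgap}
For all $L$, $M$, variances and distortions,
\begin{equation*}
R\in\cR(D)\quad\Longrightarrow\quad\left(R_{i,j}+\tfrac12\log6\right)_{i\in\IL,j\in\IM}\in\cG(D).
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Let $p$ and $\phi$ be as above, and fix $\mu$. Apply Lemma \ref{greedy} with $Q_j=1/D_j$ and $c_{i,j}=(s_i+p_{i,j})/2$. These caps satisfy
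\begin{equation*}
c_{i,j}\geq\max(p_{i,j},s_i/2),\qquad r_i(c_{i,j})=r_i(p_{i,j})+\tfrac12\log2 .
\end{equation*}
Fix $\kappa=\kappa(t)$. For $j>b_K$ we have $\cA_j=\emptyset$, so $\widetilde\Pi_j\geq Q_j$ and the $j$th logarithm in (\ref{greedyeq}) vanishes. For $b_{m-1}<j\leq b_m$ we have $\cB_j=\cB_{b_m}$, so $\widetilde\Pi_j\geq\max(Q_{j-1},\ell_m/2)$. Therefore
\begin{equation*}
\sum_{j=b_{m-1}+1}^{b_m}\log^+\frac{Q_j}{\widetilde\Pi_j}\leq\log^+\frac{Q_{b_m}}{\max(Q_{b_{m-1}},\ell_m/2)}\leq\log^+\frac{Q_{b_m}}{Q_{b_{m-1}}+\ell_m}+\log3 .
\end{equation*}
Only the $|\cA_1|$ encoders with $\kappa_i\geq1$ contribute to the first sum on the right of (\ref{greedyeq}), and $K\leq|\cA_1|$. By Lemma \ref{genie} and Lemma \ref{outer}(ii),
\begin{equation*}
\sum_{i=1}^L\widetilde R_{i,\kappa_i}\leq\sum_{i=1}^Lr_i(p_{i,\kappa_i})+\frac{|\cA_1|}2\log2+\phi(\kappa)+\frac K2\log3\leq\sum_{i\in\cA_1}\left(R_{i,\kappa_i}+\tfrac12\log6\right).
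\end{equation*}
Integrating over $t$ gives $\langle\mu,\widetilde R\rangle\leq\sum_{i,j}\mu_{i,j}(R_{i,j}+\frac12\log6)$. Since $\mu$ is arbitrary, the theorem follows.
\end{IEEEproof}

Remark: The gap is $\frac12\log_26<1.3$ bits. Because the rates are cumulative, each encoder pays it once and not once per stage. The distortions are not relaxed.

\section{Suboptimality of Gaussian Test Channels}

We now ask whether $\overline{\cG}(D)=\cR(D)$ for all $D$. It suffices to use two encoders and two stages. Encoder 1 sends a coarse description $U$ in the first stage. In the second stage, encoder 2 sends a description $V$, and encoder 1 then refines $U$ to $W$.

\begin{lemma}\label{ach}
Let $L=M=2$. Let $U\to W\to Y_1\to X\to Y_2\to V$ be a Markov chain of real random variables with $I(Y_1;W)$ and $I(Y_2;V)$ finite. Suppose $X$ can be estimated with mean squared error $D_1$ from $U$, and $D_2$ from $(W,V)$. Then $\cR(D)$ contains the point
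\begin{equation}\label{rates}
R_{1,1}=I(Y_1;U),\quad R_{2,1}=0,\quad R_{1,2}=I(Y_1;W|V)+I(U;V),\quad R_{2,2}=I(Y_2;V)-I(U;V).
\end{equation}
\end{lemma}
\begin{IEEEproof}
By the Markov chain, $R_{2,2}=I(Y_2;V|U)$ and $R_{1,2}-R_{1,1}=I(Y_1;W|U,V)$. These and $R_{1,1}$ are the rates of three successive Wyner-Ziv steps. For finite alphabets they are feasible by \cite[Theorem 3.1]{CB}, applied with the layers $U$ and $(U,W)$ at encoder 1.

The general case follows by quantization, as in \cite{Wyner}. First quantize $U$, $W$ and $V$. The three rates are signed sums of finite unconditional mutual informations, so they converge as the quantizers are refined, and so do the minimum mean squared errors. Then quantize $X$, $Y_1$ and $Y_2$, and average each test channel over the quantization cells. The rates and distortions again converge, by martingale convergence.
\end{IEEEproof}

For $\beta>0$, the point (\ref{rates}) has weighted rate
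\begin{equation}\label{J}
J=(1+\beta)R_{1,2}+R_{2,2}=(1+\beta)I(Y_1;W|V)+I(Y_2;V)+\beta I(U;V).
\end{equation}
Given $0<u<q<s_1$ and $0<v<s_2$, consider the Gaussian test channels
\begin{equation}\label{gauss}
W=Y_1+T',\qquad U=W+S,\qquad V=Y_2+T .
\end{equation}
Here $T'$, $S$, $T$ are independent zero-mean Gaussian noises, chosen so that $U$, $W$, $V$ have conditional variances $1/u$, $1/q$, $1/v$ given $X$. These channels achieve
\begin{equation}\label{dist}
D_1=\frac1{s_0+u},\qquad D_2=\frac1{s_0+q+v}.
\end{equation}
A direct calculation shows that for them (\ref{J}) equals
\begin{equation}\label{JG}
J_G=\Psi(q,v,D_1)+\frac{1+\beta}2\log\frac{\sigma_X^2}{D_2},
\end{equation}
where
\begin{equation*}
\Psi(q,v,d)=(1+\beta)r_1(q)+r_2(v)-\frac\beta2\log(1+dv).
\end{equation*}

The term $I(U;V)$ in (\ref{J}) would decrease if $S$ and $T$ were negatively correlated. The encoders can create such a correlation by modulating their noises with rapidly oscillating functions of $W$ and $Y_2$. This pays off when $Y_2$ determines $W$ more accurately than $(U,V)$ does, since the modulation is then almost invisible in the law of $(U,V)$.

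\begin{lemma}\label{perturb}
Let $0<\beta\leq1$, and suppose that
\begin{equation}\label{cond}
\frac u{q-u}<\frac{q(s_2-v)}{(s_0+q+v)(s_0+q+s_2)}.
\end{equation}
Then there are test channels as in Lemma \ref{ach} that achieve the distortions (\ref{dist}) and have $J<J_G$.
\end{lemma}
\begin{IEEEproof}
Let $P$ be the Gaussian law defined by (\ref{gauss}). Quantities without a tilde refer to $P$. Put $\tau_0=\var(W|Y_2)$ and $\tau_1=\var(W|U,V)$. Then
\begin{equation*}
\frac1{\tau_0}=q-\frac{q^2}{s_0+q+s_2},\qquad\frac1{\tau_1}=q-\frac{q^2}{s_0+q+v}+\frac{uq}{q-u},
\end{equation*}
so (\ref{cond}) says that $\tau_0<\tau_1$.

Define $a$ by $\E[W|Y_2]=aY_2$. For $\omega\geq1$ and $0<\delta<1$, let
\begin{equation*}
f=\sin(S)\cos(\omega W),\qquad g=\sin(T)\cos(\omega aY_2),\qquad\frac{d\widetilde P}{dP}=(1+f)(1-\delta g).
\end{equation*}
We have $|f|\leq1$, $|g|\leq1$ and $\E\sin S=\E\sin T=0$. Thus multiplying the channel from $W$ to $U$ by $1+f$, and the channel from $Y_2$ to $V$ by $1-\delta g$, gives two new channels. Consequently $\widetilde P$ is a probability law, it satisfies the Markov chain of Lemma \ref{ach}, and it agrees with $P$ on $(X,Y_1,Y_2,W)$.

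Changing the signs of all variables preserves $P$ and changes the signs of $f$ and $g$. Hence every second moment of $(X,Y_1,Y_2,W,U)$, and every second moment of $(X,Y_1,Y_2,W,V)$, is the same under $\widetilde P$ as under $P$. In particular, the same linear estimators still achieve (\ref{dist}). We now bound the three terms of (\ref{J}).

First, $I(Y_1;W|V)=h(W|V)-h(W|Y_1)$ under both laws. The Gaussian law maximizes $h(W|V)$ for given second moments, so
\begin{equation}\label{t1}
\widetilde I(Y_1;W|V)\leq I(Y_1;W|V).
\end{equation}

For the other two terms, let $Z$ be $Y_2$ or $U$, and let $\imath=\log\frac{dP_{ZV}}{d(P_Z\times P_V)}$. Relative entropy is at most the $\chi^2$-divergence, so
\begin{equation}\label{var}
\widetilde I(Z;V)\leq D(\widetilde P_{ZV}\|P_Z\times P_V)\leq\E\left[\left(\frac{d\widetilde P_{ZV}}{dP_{ZV}}-1\right)^2\right]+\widetilde\E[\imath].
\end{equation}
The function $\imath$ is a constant plus a quadratic form in $(Z,V)$. For $Z=Y_2$ its mean is unchanged and the density ratio is $1-\delta g$. Therefore
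\begin{equation}\label{t2}
\widetilde I(Y_2;V)\leq I(Y_2;V)+\delta^2 .
\end{equation}

For $Z=U$, the density ratio is $1+\E[f|U,V]-\delta\E[g(1+f)|U,V]$. Write
\begin{equation*}
f=\tfrac12\sin\big(U+(\omega-1)W\big)+\tfrac12\sin\big(U-(\omega+1)W\big).
\end{equation*}
Given $(U,V)$, the variable $W$ is Gaussian with variance $\tau_1$, so $|\E[f|U,V]|\leq e^{-(\omega-1)^2\tau_1/2}$. The first term on the right of (\ref{var}) is thus at most $2e^{-(\omega-1)^2\tau_1}+8\delta^2$.

The coefficient $\alpha$ of $UV$ in $\imath$ is positive, because $U$ and $V$ are positively correlated. The moments of $U^2$ and $V^2$ are unchanged, and $\E[fUV]=\E[gUV]=0$ by symmetry. Hence
\begin{equation*}
\widetilde\E[\imath]-I(U;V)=-\alpha\delta\,\E[fgUV]=-\alpha\delta\,\E[S\sin S]\,\E[T\sin T]\,\E[\cos(\omega W)\cos(\omega aY_2)].
\end{equation*}
The last expectation equals
\begin{equation*}
\tfrac12e^{-\omega^2\var(W-aY_2)/2}+\tfrac12e^{-\omega^2\var(W+aY_2)/2}\geq\tfrac12e^{-\omega^2\tau_0/2}.
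\end{equation*}
Moreover $\E[S\sin S]=\var(S)e^{-\var(S)/2}>0$, and likewise for $T$. So the constant $\theta=\frac\alpha2\E[S\sin S]\E[T\sin T]$ is positive, it does not depend on $\omega$ or $\delta$, and
\begin{equation}\label{t3}
\widetilde I(U;V)\leq I(U;V)+2e^{-(\omega-1)^2\tau_1}+8\delta^2-\theta\delta e^{-\omega^2\tau_0/2}.
\end{equation}

Choose $\delta=\frac{\beta\theta}{18}e^{-\omega^2\tau_0/2}$, which is less than $1$ for large $\omega$. Combining (\ref{t1}), (\ref{t2}) and (\ref{t3}), we get
\begin{equation*}
\widetilde J-J_G\leq9\delta^2-\beta\theta\delta e^{-\omega^2\tau_0/2}+2e^{-(\omega-1)^2\tau_1}=-\frac{\beta^2\theta^2}{36}e^{-\omega^2\tau_0}+2e^{-(\omega-1)^2\tau_1}.
\end{equation*}
Since $\tau_0<\tau_1$, this is negative for large $\omega$.
\end{IEEEproof}

It remains to choose the parameters so that no other Gaussian scheme, and no mixture of Gaussian schemes, does better than $J_G$. We do this near the minimum sum-rate point of the second stage. Suppose
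\begin{equation}\label{range}
s_0+|s_1-s_2|<\frac1{D_2}<s_0+s_1+s_2,
\end{equation}
and let
\begin{equation*}
\eta=\frac12\left(s_0+s_1+s_2-\frac1{D_2}\right),\qquad q_*=s_1-\eta,\qquad v_*=s_2-\eta .
\end{equation*}
Then $\eta$, $q_*$ and $v_*$ are positive, and $s_0+q_*+v_*=1/D_2$.

\begin{lemma}\label{gaussconv}
Let $L,M\geq2$ and assume (\ref{range}). For $v>v_*$ sufficiently close to $v_*$, put $q=q_*+v_*-v$ and
\begin{equation}\label{beta}
\beta=\left(\frac1{s_2-v}-\frac1{s_1-q}\right)\Big/\left(\frac1{s_1-q}+\frac{D_1}{1+D_1v}\right).
\end{equation}
Then $0<\beta\leq1$. Moreover, every $R\in\overline{\cG}(D)$ with $R_{2,1}=0$ and $R_{i,2}=0$ for $i\geq3$ satisfies $(1+\beta)R_{1,2}+R_{2,2}\geq J_G$, where $J_G$ is given by (\ref{JG}).
\end{lemma}
\begin{IEEEproof}
Since $s_2-v<\eta<s_1-q$, we have $\beta>0$. Also $\beta\to0$ as $v\downarrow v_*$. By (\ref{beta}), the partial derivatives of $\Psi$ in its first two arguments have a common value $\lambda>0$ at $(q,v,D_1)$. Denote the third partial derivative there by $-\lambda'$, so that $\lambda'>0$.

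We first show that $\Psi$ lies above its tangent plane at this point:
\begin{equation}\label{tangent}
\Psi(q',v',d)\geq\Psi(q,v,D_1)+\lambda(q'+v'-q-v)-\lambda'(d-D_1)
\end{equation}
for all $q'\in[0,s_1)$, $v'\in[0,s_2)$ and $d\in[0,\sigma_X^2]$. Let $y=d-D_1$, $z=v'-v$ and $\Lambda=1+\sigma_X^2s_2$. Then $dv'-D_1v=vy+D_1z+yz=vy+dz$. Taylor's theorem and the inequality $(vy+dz)^2\geq\frac12v^2y^2-d^2z^2$ give
\begin{align*}
\log(1+dv')-\log(1+D_1v)-\frac{vy+D_1z}{1+D_1v}&\leq|yz|-\frac{(vy+dz)^2}{2\Lambda^2}\\
&\leq|yz|-\frac{v^2y^2}{4\Lambda^2}+\sigma_X^4z^2\leq\left(\frac{\Lambda^2}{v^2}+\sigma_X^4\right)z^2 .
\end{align*}
On the other hand, $r_1$ is convex, and $r_2(v')$ exceeds its tangent at $v$ by at least $z^2/(4s_2^2)$. Hence (\ref{tangent}) holds once $2\beta s_2^2(\Lambda^2/v^2+\sigma_X^4)\leq1$. This is the case when $v$ is close to $v_*$.

Now let $(R,D)$ dominate a convex combination, with positive weights, of pairs $(R',D')$ with $R'\in\cG(D')$. Each of these pairs has $R'_{2,1}=0$ and $R'_{i,2}=0$ for $i\geq3$. By (\ref{G3}), its parameters satisfy $p_{2,1}=0$ and $p_{i,2}=0$ for $i\geq3$. Put $q'=p_{1,2}$ and $v'=p_{2,2}$, so that $s_0+q'+v'=1/D'_2$. Summing (\ref{G2}) over $j=1,2$, first for $\cA=\{1,2\}$ and then for $\cA=\{1\}$, gives
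\begin{align*}
R'_{1,2}+R'_{2,2}&\geq r_1(q')+r_2(v')+\frac12\log\frac{\sigma_X^2}{D'_2},\\
R'_{1,2}&\geq r_1(q')+\frac12\log\frac{\sigma_X^2}{D'_2}-\frac12\log(1+D'_1v').
\end{align*}
Add $\beta$ times the second inequality to the first and apply (\ref{tangent}). The result is
\begin{equation*}
(1+\beta)R'_{1,2}+R'_{2,2}\geq J_G+\lambda\left(\frac1{D'_2}-\frac1{D_2}\right)+\frac{1+\beta}2\log\frac{D_2}{D'_2}-\lambda'(D'_1-D_1).
\end{equation*}
The right side is convex and decreasing in $(D'_1,D'_2)$, and it equals $J_G$ at $(D_1,D_2)$. Jensen's inequality completes the proof.
\end{IEEEproof}

These lemmas combine to give the main result of the paper.

\begin{theorem}\label{thmmain}
Let $L\geq2$ and $M\geq2$, and let the variances be arbitrary positive numbers. Suppose $D_2$ satisfies (\ref{range}), $D_j=D_2$ for $j>2$, and $u=1/D_1-s_0$ satisfies
\begin{equation}\label{main}
0<u<q_*,\qquad\frac u{q_*-u}<\frac{q_*\eta D_2^2}{1+\eta D_2}.
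\end{equation}
Then $\overline{\cG}(D)$ is a proper subset of $\cR(D)$.
\end{theorem}
\begin{IEEEproof}
The second condition in (\ref{main}) is (\ref{cond}) at $(q,v)=(q_*,v_*)$. By continuity, $u<q$ and (\ref{cond}) also hold for the $(q,v)$ of Lemma \ref{gaussconv} when $v$ is close enough to $v_*$. Let encoders $3,\cdots,L$ be silent, and send nothing after the second stage. Lemmas \ref{ach} and \ref{perturb} then give an $R\in\cR(D)$ with $R_{2,1}=0$, $R_{i,2}=0$ for $i\geq3$, and $(1+\beta)R_{1,2}+R_{2,2}<J_G$. By Lemma \ref{gaussconv}, $R\notin\overline{\cG}(D)$.
\end{IEEEproof}

Remark: Since $\overline{\cG}(D)$ is closed, the same conclusion holds after all the rates are slightly increased. The phenomenon is therefore not confined to points with zero rates.

\begin{corollary}
Fix any positive variances. Then $\overline{\cG}(D)=\cR(D)$ for every $D$ if and only if $L=1$ or $M=1$.
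\end{corollary}
\begin{IEEEproof}
If $L=1$ or $M=1$, then (\ref{cone}) holds for every $\mu$, and we recover the known equality $\cG(D)=\cR(D)$. Otherwise the interval (\ref{range}) is nonempty, and (\ref{main}) holds for all small $u>0$.
\end{IEEEproof}

As an example, let $L=M=2$, $\sigma_X^2=\sigma_{N_1}^2=\sigma_{N_2}^2=1$ and $D_2=1/2$. Then $\eta=q_*=1/2$, and (\ref{main}) becomes $42/43<D_1<1$. For these distortions Gaussian test channels are strictly suboptimal. By Theorem \ref{thmcone}, they still minimize $\langle\mu,R\rangle$ whenever
\begin{equation*}
\mu_{1,1}\geq D_1(\mu_{1,2}-\mu_{2,2})\quad\mbox{and}\quad\mu_{2,1}\geq D_1(\mu_{2,2}-\mu_{1,2}).
\end{equation*}
The weights used in the counterexample, $\mu_{1,1}=0$ and $\mu_{1,2}-\mu_{2,2}=\beta$, violate the first of these conditions. The example also shows that neither Theorem \ref{thmlast} nor Theorem \ref{thmcone} remains true if its hypothesis is dropped.

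\section{Conclusion}

In the multistage quadratic Gaussian CEO problem, Gaussian successive Wyner-Ziv coding is optimal when the stages before the last are optimal on their own, and it is optimal for all weights satisfying (\ref{cone}). It is always within $1.3$ bits per encoder of optimal. In contrast with the single-stage problem, however, it fails to achieve the whole rate region for every source with at least two encoders and two stages.

We have not determined the whole region exactly. The gain that Lemma \ref{perturb} guarantees is very small, and we do not claim that the constant in Theorem \ref{thmgap} is the best possible. Our counterexample is itself a successive Wyner-Ziv scheme, so it remains open whether the inner bound of \cite[Theorem 3.1]{CB}, with arbitrary test channels and time sharing, is tight.

\appendix[Proof of Lemma \ref{genie}]

Consider one of the codes in the proof of Lemma \ref{outer}, with distortions at most $D_j+\epsilon$. Put $y_m=1/(D_{b_m}+\epsilon)$ for $0\leq m\leq K$. Both $y_m$ and $\ell_m$ are nondecreasing in $m$.

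For $\gamma\geq s_0$, let $\mathbf{Z}_\gamma=\sqrt{\gamma-s_0}\,\mathbf{X}+\mathbf{N}$, where $\mathbf{N}$ is standard Gaussian and independent of everything else. Let $\psi(\gamma)$ be the per-letter minimum mean squared error of $\mathbf{X}$ given $(C_\kappa,\mathbf{Z}_\gamma)$. Clearly $\psi(\gamma)\leq1/\gamma$. The identity of Guo, Shamai and Verd\'u \cite{GSV} states that $\frac d{d\gamma}I(\mathbf{X};\mathbf{Z}_\gamma|C_\kappa)=\frac n2\psi(\gamma)$. Also
\begin{equation*}
I(\mathbf{X};C_\kappa)\geq I(\mathbf{Z}_\gamma;C_\kappa)=\frac n2\log\frac\gamma{s_0}-I(\mathbf{X};\mathbf{Z}_\gamma|C_\kappa).
\end{equation*}
Letting $\gamma\to\infty$, we obtain
\begin{equation}\label{immse}
\frac1nI(\mathbf{X};C_\kappa)\geq\frac12\int_{s_0}^\infty\left(\frac1\gamma-\psi(\gamma)\right)d\gamma .
\end{equation}

Fix $m\geq1$. The messages $F=(C_{i,b_m})_{i\in\cA_{b_m}}$ are a function of $C_\kappa$. The estimate of stage $b_m$ is a function of $F$ and $(\mathbf{Y}_i)_{i\in\cB_{b_m}}$. Given $\mathbf{X}$, these observations are independent of $F$, and they have a sufficient statistic distributed as $\mathbf{Z}_{\ell_m}$. Hence $\mathbf{X}$ can be estimated from $(F,\mathbf{Z}_{\ell_m})$ with error at most $1/y_m$.

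For $\gamma\geq\ell_m$, observing $\mathbf{Z}_\gamma$ is equivalent to observing $\mathbf{Z}_{\ell_m}$ together with an independent Gaussian observation of precision $\gamma-\ell_m$. Combining the two estimates linearly gives
\begin{equation*}
\psi(\gamma)\leq\frac1{y_m+\gamma-\ell_m},\qquad\gamma\geq\ell_m .
\end{equation*}
Let $\pi_0=0$ and $\pi_m=\max(\pi_{m-1},y_m-\ell_m)$. Then $\psi(\gamma)\leq1/(\gamma+\pi_m)$ for $\gamma\geq\ell_m$, and so
\begin{equation*}
\frac1\gamma-\psi(\gamma)\geq\sum_{m:\ell_m\leq\gamma}\left(\frac1{\gamma+\pi_{m-1}}-\frac1{\gamma+\pi_m}\right).
\end{equation*}
Substituting this into (\ref{immse}) yields
\begin{equation*}
\frac1nI(\mathbf{X};C_\kappa)\geq\frac12\sum_{m=1}^K\log\frac{\ell_m+\pi_m}{\ell_m+\pi_{m-1}}\geq\frac12\sum_{m=1}^K\log^+\frac{y_m}{\ell_m+y_{m-1}}.
\end{equation*}
The last step uses $\pi_m\geq\pi_{m-1}$, $\ell_m+\pi_m\geq y_m$ and $\pi_{m-1}\leq y_{m-1}$. Letting $\epsilon\to0$ proves the lemma.

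\end{document}
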